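\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Hyperbolic Coxeter groups of manifold type]{Word-hyperbolic Coxeter groups of manifold type have dimension at most twenty-two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a word-hyperbolic Coxeter group which is a virtual Poincar\'e duality group has dimension at most $22$. This improves the bound $29$ of Vinberg and Moussong.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated Coxeter group is of \emph{manifold type} and of \emph{dimension} $n$ if it has a finite-index subgroup that is an $n$-dimensional Poincar\'e duality group. The reflection group of a compact Coxeter polytope in $\mathbb H^n$ is such a group, and it is word-hyperbolic. We are concerned with the dimensions in which these two properties can hold together.

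For polytopes the question is classical. Vinberg \cite{Vin} used an inequality of Nikulin \cite{Nik} to exclude compact Coxeter polytopes in $\mathbb H^n$ for $n\ge30$, and Bugaenko \cite{Bug} found examples up to $n=8$. Kolpakov \cite{Kol} has recently given linear programming certificates for the bound $n\le17$. They rest on estimates in the Lorentzian space spanned by the facet normals.

An abstract Coxeter group comes with no such space. Lee and Marquis \cite{LM1} found word-hyperbolic Coxeter groups of manifold type in dimensions $4$ to $8$ that are not quasi-isometric to $\mathbb H^n$. Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} constructed word-hyperbolic Coxeter groups of arbitrarily large virtual cohomological dimension. They also showed that those of manifold type satisfy $n\le61$, and $n\le4$ in the right-angled case. Moussong observed that Vinberg's argument gives $n\le29$ in this generality; see \cite[Section 12.6]{Dav} and the survey \cite{LM2}.

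Our result is the following.

\begin{theorem}\label{thm:main}
A word-hyperbolic Coxeter group of manifold type has dimension at most $22$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\ge23$.
\begin{enumerate}
\item No word-hyperbolic Coxeter group has Gromov boundary $S^{n-1}$.
\item No complete simply connected Riemannian $n$-manifold of sectional curvature at most $-1$ admits a discrete cocompact group of isometries generated by reflections.
\item No Coxeter group acts properly and cocompactly by projective transformations on a strictly convex, properly convex domain in $\mathbb{RP}^n$.
\end{enumerate}
\end{corollary}

We do not claim that $22$ is sharp. We know of no example with $n>8$, and the dimensions $9\le n\le22$ remain open.

The outline of the proof is Vinberg's, as carried over to homology spheres in \cite{JS}. Nikulin's inequality forces many triangular and quadrilateral $2$-faces, and their number is bounded by putting weights on their corners. We use smaller weights, which leave some faces short, and keep a reserve at the leaves of each vertex diagram. The reserves are pooled over simplicial faces and then used to make up the shortfall. Menger's theorem supplies the structure of the quadrilaterals that makes this possible. No computer calculation is involved.

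Section \ref{sec:pre} recalls the facts we need on diagrams and nerves. Section \ref{sec:blocks} describes the diagrams of edges, and Section \ref{sec:weights} defines the weights and the payments from the reserves. In Section \ref{sec:quad} we show that every quadrilateral receives enough, and in Section \ref{sec:res} that the reserves suffice. The main results are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Elliptic and Lann\'er diagrams}
We identify a set of Coxeter generators with the subdiagram it spans. Two nodes $u,v$ are \emph{joined} by a \emph{bond} with label $m_{uv}$ if $3\le m_{uv}\le\infty$. The bond is \emph{simple} if $m_{uv}=3$ and \emph{heavy} otherwise. Paths, cycles, degrees and distances refer to the graph of bonds. A \emph{leaf} has degree $1$ and a \emph{branch node} has degree at least $3$.

A diagram is \emph{elliptic} if it generates a finite group. We use the following description of its components without further comment.
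\begin{itemize}
\item A component with no branch node is a path with at most one heavy bond. That bond is at an end, except in $F_4$. The path has at most four nodes if the label is $5$, and two nodes if it is larger.
\item Any other component is a tree of type $D_s$ or $E_s$ with simple bonds and one branch node. Its three arms have $(1,1,l)$ nodes, or $(1,2,l)$ nodes with $l\le4$.
\end{itemize}

\begin{theorem}[Moussong \cite{Mou}; see also \cite{Dav,Mol}]\label{thm:mou}
The diagram of a word-hyperbolic Coxeter group contains no connected affine subdiagram with three or more nodes. Any two non-elliptic subdiagrams intersect or are joined by a bond.
\end{theorem}

In such a diagram every induced cycle has a heavy bond, and the minimal non-elliptic subdiagrams are the \emph{Lann\'er diagrams} \cite{Lan}. They are listed in Table \ref{tab:lanner}. Each is either a cycle or a tree with a label at least $5$.

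\begin{table}[h]
\begin{tabular}{c|l|l}
\hline
nodes & trees & cycles\\ \hline
2 & $[\infty]$ & \\
3 & $[k,l]$ with $1/k+1/l<1/2$ & $(k,l,m)\ne(3,3,3)$\\
4 & $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, $[5,3^{1,1}]$ & $(3,k,3,l)$ with $3\le k\le l\le5$, $l\ge4$\\
5 & $[5,3,3,k]$ with $k=3,4,5$, $[5,3,3^{1,1}]$ & $(3,3,3,3,4)$\\ \hline
\end{tabular}
\caption{The Lann\'er diagrams. With three or more nodes, all labels are finite.}\label{tab:lanner}
\end{table}

We number the nodes of $H_3=[5,3]$, $H_4=[5,3,3]$ and $[5,3,3,3]$ by $1,2,\dots$ along the path, so that $m_{12}=5$.

\subsection{Nerves and Nikulin's inequality}
The \emph{nerve} of a Coxeter system is the simplicial complex of its elliptic subsets. A \emph{generalized homology $(n-1)$-sphere} is a homology $(n-1)$-manifold with the homology of $S^{n-1}$.

\begin{theorem}[Davis {\cite[Theorem 10.9.2]{Dav}}]
A Coxeter group of manifold type and dimension $n$ is the direct product of a finite special subgroup and a special subgroup whose nerve is a generalized homology $(n-1)$-sphere.
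\end{theorem}

From now on we fix a word-hyperbolic Coxeter system with such a nerve, with $n\ge3$. We borrow the language of a dual simple polytope. Elliptic sets with $n$, $n-1$ and $n-2$ nodes are called \emph{vertices}, \emph{edges} and \emph{polygons}. An edge $E$ lies in exactly two vertices, $E\cup a$ and $E\cup a'$, and $a,a'$ are its \emph{ends}. The link of a polygon $T$ is a circle, whose nodes are the \emph{sides} of $T$. The vertices containing $T$ are its \emph{corners}.

Let $f$ be the number of vertices. Let $p_3$ and $p_4$ be the numbers of \emph{triangles} and \emph{quadrilaterals}, that is, of polygons with three and four sides.

\begin{proposition}[cf.\ \cite{Nik,Vin,JS}]\label{prop:nik}
We have $2p_3+p_4\ge \frac18n(n-6)f$ for even $n$, and $2p_3+p_4\ge\frac18(n-1)(n-5)f$ for odd $n$.
\end{proposition}

\begin{proof}
The $h$-vector of the nerve satisfies $h_k=h_{n-k}\ge0$ \cite[Chapter II]{Sta}. We have $f=\sum h_k$, and the number of polygons is
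\[
p=\sum_k\frac12\left(\binom k2+\binom{n-k}2\right)h_k .
\]
Thus $p\ge n(n-2)f/8$ for even $n$, and $p\ge(n-1)^2f/8$ for odd $n$. The polygons have $\binom n2f$ corners in all, so $2p_3+p_4\ge5p-\binom n2f$.
\end{proof}

\section{Blocks and their cores}\label{sec:blocks}

\begin{definition}
A \emph{block} is a set $D=E\cup\{a,a'\}$, where $E$ is an edge with ends $a,a'$. Its \emph{core} is
\[
X=\{z\in D: D\sm z\text{ is elliptic}\}.
\]
A \emph{leg} is a component of $D\sm X$ that is joined to $X$.
\end{definition}

A block has $n+1$ nodes, so it is not elliptic, and its core is the intersection of its Lann\'er subdiagrams. Hence $2\le|X|\le5$, and every cycle in $D$ contains $X$. If $X$ is elliptic, it has at least two neighbours in $D$, because a unique neighbour would lie in every Lann\'er subdiagram.

Deleting one, two or three nodes of $X$ from $D$ gives the \emph{vertices}, \emph{edges} and \emph{triangles of $D$}. Every triangle belongs to exactly one block. For a vertex $V$ and a node $i\in V$, the edge $V\sm i$ determines a block $D(V,i)=V\cup i'$. If $X$ is its core, we call $X\sm i'$ the \emph{class} of $i$ in $V$. All nodes of this class determine the same block, so the classes partition $V$. Each has at most four nodes.

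\begin{lemma}\label{lem:core}
Let $D$ be a block with core $X$.
\begin{enumerate}
\item $X$ is connected. If $|X|\ge3$, then $X$ is a Lann\'er diagram or one of $H_3,H_4,A_3,A_4$.
\item If $X$ is $A_3$ or $A_4$, then $D$ is a forest and exactly one bond leaves $X$ at each end. For $A_4$ there are two legs, both single nodes. For $A_3$ the legs have at most four nodes in all and at most two each. A leg with two nodes forms an $H_4$ with the two nearest nodes of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is elliptic.

\emph{Case 1: $X=\{a,a'\}$.} Suppose that $a,a'$ are not joined. No other node lies in all Lann\'er subdiagrams, so there are two different paths from $a$ to $a'$. Since $D\sm a$ and $D\sm a'$ are forests, these paths form an induced cycle $Z$. Let $Z_1$ be the component of $a$ in $D\sm a'$, and $Z_2$ that of $a'$ in $D\sm a$. One of them contains a heavy bond of $Z$ and is therefore a path. Hence there is no third path from $a$ to $a'$, and $Z$ is the only cycle.

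Suppose that $Z_1$ contained a heavy bond off $Z$. It would lie beyond an end of the path $Z\sm a'$, hence also in $Z_2$. One of $Z_1,Z_2$ would then have two heavy bonds. The same applies to $Z_2$, so all heavy bonds of Lann\'er subdiagrams lie on $Z$.

Some Lann\'er subdiagram differs from $Z$, so it has a bond $e$ with label at least $5$. Choose a node $v\notin X$ on $e$ and a Lann\'er subdiagram $L$ avoiding $v$. It has another such bond $e'$. Neither $Z_1$ nor $Z_2$ contains both, so we may write $e=av$ and $e'=a'v'$, with $v'\ne v$. Then $v$ is an end of the path $Z_1$, $v'$ is an end of the path $Z_2$, and $Z=(a,v,a',v')$. The set $\{a,v',a'\}\subset L$ is an $H_3$, so $L$ has a further node joined to $a$, $a'$ or $v'$. This contradicts the description of $Z_1$ and $Z_2$.

\emph{Case 2: $|X|\ge3$ and $D$ has a cycle $Z$.} The cycle is unique, because the three cycles of a theta graph share only two nodes. So it is induced and has a heavy bond $e_0$. Every Lann\'er subdiagram other than $Z$ has a bond $e$ with label $5$, and there is such a subdiagram.

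Suppose that $e$ lay in a tree attached to $Z$ at a node $c$. Then every $z\in X\sm c$ would be joined to $c$ and lie on $e_0$, and so $X=Z$, which is not elliptic. Hence $e$ lies on $Z$, and every node of $X$ not on $e$ is joined to an end of $e$. If $e\subset X$, it follows that $X=H_3$. Otherwise take a Lann\'er subdiagram that avoids an end of $e$. Its bond with label $5$ contains each of the nodes of $X$ not on $e$, of which there are at least two. That bond lies in $X$, and again $X=H_3$.

\emph{Case 3: $|X|\ge3$ and $D$ is a forest.} Here $X$ is an intersection of subtrees, so it is connected. If it contains a label $5$, it is $H_3$ or $H_4$. Otherwise there are, as above, two different bonds $e,e'$ with label $5$ in the component of $X$. Every node of $X$ lies on the smallest path containing both. So $X$ is a path $x_1,\dots,x_k$, with $e$ on the side of $x_1$. In $D\sm x_k$ the bond $e$ and the nodes $x_1,\dots,x_{k-1}$ lie in one component, which is $H_3$ or $H_4$. The same holds at the other end. This gives the remaining assertions.
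\end{proof}

\begin{lemma}\label{lem:legs}
For the cores in Table \ref{tab:legs}, the bonds leaving the core are as stated there.
\end{lemma}

\begin{table}[h]
\begin{tabular}{p{3.6cm}|p{9.4cm}}
\hline
core & bonds leaving the core\\ \hline
$H_3$ & At most one at the nodes $1,2$ together; its leg has at most two nodes. At most two at $3$.\\ \hline
$H_4$ & Either two at $4$, with legs of one node and of at most four nodes; or one at $3$, with a one-node leg, and one at $4$, with an unbranched leg.\\ \hline
Lann\'er tree, $4$ nodes & At most two, at different leaves whose bond in $X$ is not labelled $5$. The legs are single nodes.\\ \hline
$4$-cycle & At most two, at different nodes not on a heavy bond. The legs are unbranched.\\ \hline
$[5,3,3,3]$ & At most two, both at $5$. If there are two, their legs have one node and at most two nodes.\\ \hline
$(3,3,3,3,4)$ & At most one, at the node opposite the heavy bond.\\ \hline
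other, $5$ nodes & None.\\ \hline
\end{tabular}
\caption{A leg is unbranched if it contains no branch node of $D$.}\label{tab:legs}
\end{table}

\begin{proof}
We use that $D\sm z$ is elliptic for each $z\in X$. Inside an elliptic diagram, nothing is joined to an $H_4$ or an $F_4$, and an $H_3$ extends only to an $H_4$. Apply this to the subdiagrams $X\sm z$. It locates the bonds for cores with five nodes, for $H_4$, and for the trees with four nodes. For $[5,3,4]$ we also use that its subdiagram $[3,4]$ cannot acquire a branch node, and extends at its heavy end only to $F_4$.

For $H_3$, delete $3$ or $1$. For $H_4$ and $[5,3,3,3]$, delete $1$ and compare the arms of the resulting branch node with those of $D_s$ and $E_s$. If a bond leaves a $4$-cycle at $x$, deleting the opposite node makes $x$ a branch node.
\end{proof}

\section{Weights, reserves and payments}\label{sec:weights}

Let $i,j$ be distinct nodes of a vertex $V$. We give the corner $V$ of the polygon $V\sm\{i,j\}$ the \emph{weight} $1$ if $i,j$ are joined, $\frac12$ if their distance in $V$ is $2$ or $3$, and $0$ otherwise. A corner of positive weight is \emph{short}. The weight of a polygon is the sum of the weights of its corners.

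We also give each node $i\in V$ a \emph{reserve} $r(V,i)$. It is zero if $i$ has degree at least $2$, and otherwise it is given by Table \ref{tab:res}. In $D_5$, $E_7$ and $E_8$, the value $1.5$ goes to the leaf at distance $2$ from the branch node. In $D_s$ with $s\ge8$, it goes to the two leaves joined to the branch node.

\begin{table}[h]
\begin{tabular}{l|c|c}
\hline
component & sum of the weights & reserves\\ \hline
one node & $0$ & $2.15$\\
path with $2$ nodes & $1$ & $1.65,\ 1.65$\\
path with $3$ nodes & $2.5$ & $1.975,\ 1.975$\\
path with $s\ge4$ nodes & $2s-3.5$ & $2.05,\ 2.05$\\
$D_4,D_6,D_7,E_6$ & $4.5,\ 9,\ 11,\ 9.5$ & $1,\ 1,\ 1$\\
$D_5,E_7,E_8$ & $7,\ 11.5,\ 13.5$ & $1,\ 1,\ 1.5$\\
$D_s$, $s\ge8$ & $2s-3$ & $1,\ 1.5,\ 1.5$\\ \hline
\end{tabular}
\caption{Weights and reserves in a component of a vertex.}\label{tab:res}
\end{table}

In each row the total is at most $2.15$ times the number of nodes. Hence
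\begin{equation}\label{eq:budget}
\text{the weights and reserves at a vertex add up to at most }2.15\,n.
\end{equation}
Every node of degree at most $1$ has reserve at least $1$. The \emph{reserve of a block} $D$ with core $X$ is
\[
R(D)=\sum_{z\in X}\ \sum_{i\in X\sm z}r(D\sm z,i).
\]
Each $r(V,i)$ is counted in exactly one block, namely $D(V,i)$.

A block is \emph{special} if its core is a pair with label $5$ and exactly two bonds leave the core. A node $j\in D\sm X$ is \emph{critical} if it is not joined to $X$ and the Lann\'er subdiagrams of $D\sm j$ have a common node outside $X$. A \emph{small cycle} is a cycle with three or four nodes.

\begin{definition}\label{def:pay}
Let $D$ be a block with core $X$, let $E=D\sm\{a,a'\}$ be an edge of $D$, and let $j\in D\sm X$. Suppose that $E\sm j$ is a quadrilateral of weight less than $1$. Then $D$ \emph{pays} $\frac12$ to it if at least one of the following holds.
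\begin{itemize}
\item[(P1)] $|X|\ge3$, $X$ is not a small cycle, and a path of length at most $4$ leads from a node $x\in X\sm\{a,a'\}$ to $j$ with no other node in $X$. If $|X|=5$ and only one bond $xy$ leaves $X$, we also require $j$ and $y$ to be in the same class in both vertices containing $E$.
\item[(P2)] $X$ is a $4$-cycle and there is such a path of length $2$.
\item[(P3)] $X=H_3$ and $j$ is the second node of a leg at $1$ or $2$.
\item[(P4)] $X=H_3$ or $D$ is special, and $j$ is critical.
\item[(P5)] $D$ is special and $j$ is at distance $2$ from $X$.
\item[(P6)] $D$ is special, and one end of $E$, say $a$, is a leaf of $V=E\cup a$ at distance $3$ from $j$. Moreover $D(V,j)$ is special, and either $j$ is not a leaf of $V$ or the neighbour of $a$ is not a branch node of $V$.
\end{itemize}
The payment (P1) is doubled if $j$ is joined to $x$ and both $a$ and $a'$ are at distance at least $3$ from $x$ in $X$.
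\end{definition}

Each pair $(E,j)$ gives at most one payment. By Lemma \ref{lem:legs}, doubling occurs only for $X=[5,3,3,3]$ and $\{a,a'\}=\{1,2\}$.

\section{The quadrilaterals}\label{sec:quad}

\begin{proposition}\label{prop:quad}
The weight of a quadrilateral and the payments to it add up to at least $1$.
\end{proposition}

The proof occupies this section. Let $T$ be a quadrilateral with sides $a,b,a',b'$ in cyclic order. We write $(a,b)$ for the corner $T\cup\{a,b\}$, and likewise for the others. The blocks
\[
D_b=T\cup\{a,a',b\},\qquad D_{b'}=T\cup\{a,a',b'\}
\]
have cores $X_b$ and $X_{b'}$. The blocks $T\cup\{b,b',a\}$ and $T\cup\{b,b',a'\}$ have cores $Y_a$ and $Y_{a'}$. A payment from $D_b$ to $T$ corresponds to $E=T\cup b$ and $j=b$. Everything said about the pair $a,a'$ also applies to $b,b'$.

We assume that $T$ has weight less than $1$. So neither of $a,a'$ is joined to $b$ or $b'$, and there is at most one short corner. It suffices to find two short corners, or a short corner and a payment, or payments adding up to $1$. After treating a case, we assume that it does not occur.

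Since $T\cup\{a,a'\}$ is not elliptic, $\{a,a'\}\subset X_b\subset T\cup\{a,a'\}$. For every corner $(a,b)$ we have
\begin{equation}\label{eq:disj}
X_b\cap Y_a=\emptyset .
\end{equation}
Indeed, a common node $z$ would lie in $T$, and the edge $(T\sm z)\cup\{a,b\}$ would have three ends $z,a',b'$.

\subsection{A side is joined to the opposite core}\label{ss:side}
Suppose that $b$ is joined to $x\in X_b$. Then $x\in T$. If $X_b$ is a small cycle, both $(a,b)$ and $(a',b)$ are short. Otherwise $D_b$ pays by (P1). Either this payment is doubled, or one of these two corners is short.

\subsection{Comparing the two cores}
Let $C$ be the intersection of the Lann\'er subdiagrams of $T\cup\{a,a'\}$, so that $X_b\subset C$. Equality holds if $X_b$ is a Lann\'er diagram. It also holds if $X_b$ is $H_4$ or $A_4$, since each Lann\'er subdiagram of $D_b$ then consists of $X_b$ and a neighbour, and $b$ is not a neighbour.

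Suppose that $X_b=H_3$ or that $D_b$ is special, and that $X_b\ne C$. Then $b$ is critical and $D_b$ pays by (P4). Some Lann\'er diagram contains $a,a',b$. As it has at most five nodes, there is also a short corner. So we may assume $X_b=C$ for these types too.

Put $X=X_b\cap X_{b'}$ and $Y=Y_a\cap Y_{a'}$. Call $X$ \emph{special} if $X=\{a,a'\}$, $m_{aa'}=5$, and exactly two bonds join $X$ to $T$. By Lemma \ref{lem:core}, one of the following holds:
\begin{itemize}
\item $X=X_b=X_{b'}=C$, and $X$ is a Lann\'er diagram, $H_3$, $H_4$, $A_4$, or special;
\item $X=A_3$, and it is the core of $D_b$ or of $D_{b'}$;
\item $X=\{a,a'\}$ is elliptic and not special.
\end{itemize}
In particular, $X$ is connected if $|X|\ge3$.

\subsection{The cores are joined}
Suppose that $x\in X$ is joined to $y\in Y$. By \ref{ss:side}, both lie in $T$. We use \eqref{eq:disj} throughout.

If none of the four cores is a small cycle, name the sides so that $a$ is nearest to $x$ in $X$ and $b$ is nearest to $y$ in $Y$. A path of length at most $4$ leads from $x$ through $Y$ to $b$. Moreover $y$ is in the class of $b$ in both corners containing $b$. So $D_b$ pays by (P1), and likewise $T\cup\{b,b',a\}$ pays.

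If $X_b$ is a small cycle and neither $Y_a$ nor $Y_{a'}$ is, then both $a$ and $a'$ are reached from $y$ along this cycle. Both $T\cup\{b,b',a\}$ and $T\cup\{b,b',a'\}$ pay by (P1).

Finally, suppose that there is a small cycle among $X_b,X_{b'}$ and another among $Y_a,Y_{a'}$. Rename the sides so that $a$ is joined to $x$ and $b$ to $y$. Then $(a,b)$ is short. If $a'$ is joined to $x$, or $b'$ to $y$, there is a second short corner. Otherwise $x$ and $y$ are two branch nodes in one component of $(a,b)$, which is impossible.

\subsection{Bridges}\label{ss:bridges}
Now $X$ and $Y$ are disjoint and not joined. A \emph{bridge} is a path from $X$ to $Y$ with interior in $T\sm(X\cup Y)$. For each node $z\in T\sm(X\cup Y)$, there are Lann\'er diagrams containing $X$ and $Y$, respectively, that lie in our four blocks and avoid $z$. By Theorem \ref{thm:mou} their union contains a bridge. By Menger's theorem, \emph{there are two bridges with disjoint interiors}.

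Each bridge extends inside $X$ and $Y$ to a path joining the two sides in some corner. Different bridges give different corners, because corners are forests. We use the two disjoint bridges to settle four cases.

\smallskip
(a) \emph{$X=A_3$.} Let a bridge begin with $x,p,u$, where $x\in X$. Suppose that $u\in T$. By Lemma \ref{lem:core}, the nodes $u,p$ form an $H_4$ with two nodes of $X$. Deleting the third node of $X$ from $D_b$ and from $D_{b'}$ shows that $p$ is the only neighbour of $u$. Then the bridge cannot be continued to $b$ or $b'$. Hence $u$ is a side, and both bridges give short corners.

\smallskip
(b) \emph{$|X|\ge4$ and $X$ is not a $4$-cycle.} Each bridge enters a leg that has at least two nodes in $D_b$ or in $D_{b'}$. By Lemmas \ref{lem:core} and \ref{lem:legs}, $X$ is $H_4$ or $[5,3,3,3]$, and both bridges start at its last node $x$. In each block one of the two legs is a single node. So the bridges have the form $x,p,b$ and $x,q,b'$. If $x\in\{a,a'\}$, they give two short corners. Otherwise $D_b$ and $D_{b'}$ both pay by (P1).

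\smallskip
(c) \emph{$X=H_3$ and no bond leaves $X$ at $1$ or $2$.} The bridges follow two legs at $3$, which is a branch node of $D_b\sm1$ and of $D_{b'}\sm 1$. Since $C=X$, each leg already has at least two nodes in $T\cup\{a,a'\}$. The extended bridges end at different sides, and these sides are attached at the ends of the legs. A branch node cannot have two arms with three nodes each. So both $b$ and $b'$ are at distance $3$ from the node $3$. If $3\in\{a,a'\}$, there are two short corners. Otherwise $D_b$ and $D_{b'}$ both pay by (P1).

\smallskip
(d) \emph{$X=H_3$, and a node $p\in T\sm X$ is joined to $1$ or $2$ and to $b$ or $b'$.} Then there is a short corner and a payment (P3).

\subsection{Near Lann\'er diagrams}
Let $L\subset T\cup\{a,a'\}$ be a Lann\'er diagram. An \emph{exit} of $L$ is a node of $L$ connected to $b$ or $b'$ by a path, in $T\cup\{a,a',b,b'\}$, with no other node in $L$. We call $L$ \emph{near} if every exit lies in $X$ or is joined to $X$.

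We call $X$ \emph{closed} if it is a Lann\'er diagram or $H_3$. By \ref{ss:bridges}, if $X$ is not closed then $X=\{a,a'\}$. If $X$ is closed, there is a Lann\'er diagram $L$ whose exits all lie in $X$ and which contains no interior node of a bridge. For a Lann\'er diagram take $L=X$. For $H_3$ take $L=X\cup p$, where $p$ is joined to $1$ or $2$. The leg of $p$ has at most two nodes, so it cannot reach $b$ or $b'$ outside case (d).

\begin{lemma}\label{lem:near}
Let $L\subset T\cup\{a,a'\}$ and $L'\subset T\cup\{b,b'\}$ be near Lann\'er diagrams. Then $L\cup L'$ contains a bridge of length at most $3$. This bound drops by one if all exits of $L$ lie in $X$, and by one more if all exits of $L'$ lie in $Y$. In particular, $X$ and $Y$ are not both closed.
\end{lemma}

\begin{proof}
First, $X\cap L'=\emptyset$. Otherwise $|X|\ge3$, and a path in $X$ from $a$ would meet $L'$ first at an exit, so that $X$ would be joined to $Y$. Likewise $Y\cap L=\emptyset$.

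If $L\cap L'=\emptyset$, a bond joins $L$ to $L'$ by Theorem \ref{thm:mou}. Its two nodes are exits, and the assertions follow. Otherwise follow a path in $L'$ from $b$ to its first node $x$ in $L$. This is an exit of $L$ outside $X$, so it is joined to $X$. Hence it is also an exit of $L'$ outside $Y$, and it is joined to $Y$. We obtain a bridge of length $2$, and neither extra hypothesis holds.
\end{proof}

\begin{lemma}\label{lem:avoid}
Suppose that $X=\{a,a'\}$ is neither closed nor special, and let $z\in T$. Then one of the following holds.
\begin{itemize}
\item[($\alpha$)] Some near Lann\'er diagram in $T\cup\{a,a'\}$ avoids $z$.
\item[($\beta$)] There is a short corner in which the path between the sides avoids $z$.
\item[($\gamma$)] $X\cup z$ is a $3$-cycle, and hence a near Lann\'er diagram.
\end{itemize}
If $X$ is special, then $(\alpha)$ holds for every $z$ not joined to $X$.
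\end{lemma}

\begin{proof}
If some $X\cup t$ is a $3$-cycle, we have ($\alpha$) or ($\gamma$). So assume that there is none.

Let $m_{aa'}=5$. Then $X$ together with any two of its neighbours is not elliptic, and so contains a near Lann\'er diagram. There are at least two neighbours, and at least three if $X$ is not special. This proves the lemma in this case.

Let $m_{aa'}\ne5$, and take a Lann\'er diagram $L$ in $D_b$ or $D_{b'}$ that avoids $z$. If it contains $b$ or $b'$, we have ($\beta$). Otherwise we may assume that it has an exit $x$ at distance at least $2$ from $X$. Let $u$ be the next node on the path from $x$ to a side. Both $(L\sm a)\cup u$ and $(L\sm a')\cup u$ are elliptic. If $L$ is a tree, then $X$ is an intersection of two subtrees of $L$, so $a$ and $a'$ are joined. Table \ref{tab:lanner} now leaves three possibilities, up to exchanging $a$ and $a'$.

(i) \emph{$L=[3,5,3]$ is a path $a',a,p,x$.} Then $\{a,p,x,u\}$ is an $H_4$. So the path from $x$ stops at $u$, which is a side, and ($\beta$) holds.

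(ii) \emph{$L$ is a path $p,a,a',r,x$ with $m_{pa}=5$.} If $u$ is a side, we have ($\beta$). Suppose that $u\in T$. Take a Lann\'er diagram $L_2$ avoiding $p$, in a block $D\in\{D_b,D_{b'}\}$. The component of $a$ in $D\sm a'$ has no heavy bond other than $pa$. So the heavy bonds of $L_2$ lie in the component $Z$ of $a'$ in $D\sm a$, which contains $a',r,x,u$.

If $L_2$ is a tree, then $Z=\{a',r,x,u\}$ is an $H_4$, and the path from $x$ cannot continue past $u$. If $L_2$ is a cycle, it has a heavy bond $a't$, since its bonds not at $a'$ lie in the component of $a$. Then $Z$ has at least five nodes, so $t$ is one of its ends. Thus $L_2=X\cup t$, which we excluded.

(iii) \emph{$L$ is a $5$-cycle $(a,p,x,s,a')$ with $m_{aa'}=4$.} Take a Lann\'er diagram $L_2$ avoiding $x$, in a block $D$ as above. The component of $a$ in $D\sm a'$ contains an $A_4$, and so does that of $a'$ in $D\sm a$. Hence $L_2$ has no label above $4$, and it is a cycle of length at least $4$. Let $t\ne a'$ be the neighbour of $a$ on it. Then $t\neq p$, since $D\sm a$ is a forest. The bond $at$ is not an end bond of the component of $a$, which has more than four nodes, so it is simple. Thus $\{a',a,p,t\}$ is the affine diagram $\widetilde B_3$, contrary to Theorem \ref{thm:mou}.
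\end{proof}

For closed $X$, the statement ($\alpha$) holds for every interior node $z$ of a bridge.

\subsection{End of the proof of Proposition \ref{prop:quad}}
\emph{Suppose that there is a bridge $x,z,y$ of length $2$.} Assume first that $x\in T$. Then $X$ is closed, so $Y=\{b,b'\}$, say with $y=b$. By \ref{ss:bridges}, $X$ has three nodes or is a $4$-cycle. So $x$ is joined to $a$ or $a'$, and there is a short corner. If $X$ is a $3$-cycle, there are two. Otherwise $D_b$ pays by (P1) or (P2).

We may therefore assume that every bridge of length $2$ joins two sides. Our bridge then gives a short corner. If $X$ or $Y$ is special, there is a payment (P5). Otherwise we apply Lemma \ref{lem:avoid} and the remark after it to $X$ and to $Y$, with the node $z$. In case ($\beta$) or ($\gamma$) there is a second short corner. If ($\alpha$) holds for both, Lemma \ref{lem:near} gives a bridge avoiding $z$. Either it has length $2$, or it has length $3$ and neither $X$ nor $Y$ is closed. In both cases it joins two sides and gives a second short corner.

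\emph{Suppose that there is no bridge of length $2$.} Lemmas \ref{lem:near} and \ref{lem:avoid} still give a short corner. Its path is then a bridge $a,z,z',b$, and $z$ is not joined to $Y$. If $X$ is not special, the preceding argument applies with this $z$ and gives a second short corner. The same holds, with $z'$, if $Y$ is not special.

So let both be special. If $a$ and $b$ both had degree $2$ in $(a,b)$, every bridge would join $a$ to $b$, and two bridges would form a cycle in this corner. Hence one of them is a leaf. At most one of $z,z'$ is a branch node, so one of the two blocks pays by (P6). \qed

\section{The reserves of the blocks}\label{sec:res}

Let $\Pi(D)$ be the sum of the payments made by a block $D$ with core $X$. The block has $\binom{|X|}3$ triangles. Let $\Delta(D)$ be $2\binom{|X|}3$ minus the sum of their weights.

\begin{proposition}\label{prop:res}
Every block satisfies $\Pi(D)+\Delta(D)\le R(D)$.
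\end{proposition}

The total weight of the triangles of $D$ is at least the sum, over $z\in X$, of the weights in the diagrams $X\sm z$. By Table \ref{tab:res} this sum is as follows.
\begin{center}
\begin{tabular}{c|ccc|c}
\hline
$|X|$ & path & branched tree & cycle & $2\binom{|X|}{3}$\\ \hline
$3$ & $2$ & & $3$ & $2$\\
$4$ & $7$ & $7.5$ & $10$ & $8$\\
$5$ & $16$ & $17$ & $22.5$ & $20$\\ \hline
\end{tabular}
\end{center}
So $\Delta\le1$ for a tree with four nodes, $\Delta\le4$ for a tree with five nodes, and $\Delta\le0$ otherwise. We now prove Proposition \ref{prop:res} according to the size of $X$.

\subsection{Cores with two nodes}
Only special blocks pay. Let $X=\{a,a'\}$, with neighbours $p\ne q$. No payment is made for $j=p$ or $j=q$.

Let $j$ be critical and at distance at least $3$ from $X$. As $X\cup\{p,q\}$ is not elliptic, one of $p,q$, say $q$, lies in all Lann\'er subdiagrams of $D\sm j$. A Lann\'er subdiagram avoiding $q$ then contains $j$, so it consists of $X$ and a path $p,p_2,j$. Moreover,
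\begin{equation}\label{eq:crit}
p\text{ and }p_2\text{ have no neighbour outside }X\cup\{p,p_2,j,q\}.
\end{equation}
Indeed, for such a neighbour $t$ the set $X\cup\{p,p_2,t\}$ would be non-elliptic and avoid both $q$ and $j$.

Suppose that both bonds leave $X$ at $a$. Then $D$ is a forest, and by \eqref{eq:crit} each leg accounts for at most two payments. The node $a'$ is isolated in $D\sm a$, so $\Pi\le2<R$.

Suppose now that $p$ is joined to $a$ and $q$ to $a'$. We charge to $r(V,a)$, where $V=D\sm a'$, the payments for nodes $j$ reached through $p$. The others are charged to $r(D\sm a,a')$ in the same way. The nodes charged to $r(V,a)$ are at distance $2$ or $3$ from the leaf $a$ in $V$.
\begin{itemize}
\item If there is no branch node within distance $2$ of $a$, there are at most two such nodes.
\item If a branch node is at distance $2$, there are at most three, and $r(V,a)=1.5$ unless the component is $E_6$. In $E_6$ the nodes at distance $3$ are a leaf $t$ and a node $c$ joined to a leaf. By \eqref{eq:crit}, a payment (P4) for $c$ forces $t=q$. A payment (P6) for $c$ is impossible, as explained below. So there are at most two payments.
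\item If $p$ is a branch node, there are two nodes at distance $2$. By \eqref{eq:crit} there is at most one payment (P4) at distance $3$, and only if one of these two nodes is $q$. A payment (P6) requires a non-leaf $j$ at distance $2$ from $p$. As explained below, its arm then has at least five nodes. So the component is $D_s$ with $s\ge8$, the node $j$ is unique, and $r(V,a)=1.5$.
\end{itemize}
To explain the two claims, suppose that $D(V,j)$ is special and $j$ has degree $2$. Each of the two legs must be non-elliptic together with the core. In a component with simple bonds, each leg therefore has at least three nodes.

\subsection{Cores with three nodes}
A $3$-cycle pays nothing, so let $X$ be a path. For each $x\in X$, exactly one edge of $D$ qualifies in (P1). If $x$ is an end of $X$, the paths in (P1) reach at most six nodes. To see this, delete the other end. If $x$ is a branch node, one of its two legs has at most two nodes. If a leg contains a branch node, one of the two arms beyond it is a single node.

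\emph{Let $X=A_3$.} By Lemma \ref{lem:core}, $\Pi\le2$. Deleting the middle node makes both ends leaves, so $R\ge2$.

\emph{Let $X$ be a Lann\'er path $x_1,x_2,x_3$ with $m_{x_2x_3}\ge5$.} If no bond leaves $X$ at $x_2$ or $x_3$, then $\Pi\le3$ and $R\ge3.3$. Otherwise there is exactly one such bond, its leg has at most two nodes, and $m_{x_2x_3}=5$. Then $x_1x_2$ is heavy, so the paths from $x_1$ reach at most four nodes, and again $\Pi\le3$. The vertices $D\sm x_1$ and $D\sm x_2$ give $R\ge1.65+2$.

\emph{Let $X=H_3$.} The payments (P1) for the legs at $3$ cost at most $3$. A critical node lies in a Lann\'er subdiagram, so it is at distance $2$ from the node $3$. It costs a further $1$, for the two edges not yet counted. If $D$ is a forest, each leg contains at most one critical node. Indeed, two nodes at distance $2$ in one leg can replace each other in a Lann\'er diagram, and some Lann\'er diagram avoids that leg.

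If no bond leaves at $1$ or $2$, then $\Pi\le5$, while $D\sm3$ and $D\sm2$ give $R\ge3.3+2.15$.

Next let $D$ be a forest with a leg at $1$ or $2$. This leg is $\{p\}$ or $\{p,p_2\}$. Suppose that there are two legs at $3$, starting with $q$ and $q'$. Then $X\cup p$ and $X\cup\{q,q'\}$ are non-elliptic, so there is no critical node. We obtain the following bounds.
\begin{center}
\begin{tabular}{l|l|l}
\hline
leg & $\Pi$ is at most & $R$ is at least\\ \hline
$\{p\}$ at $1$ & $3+0.5$ & $1.975+1.65+1$\\
$\{p,p_2\}$ at $1$ & $3+0.5+1.5$ & $2.05+1.975+1$\\
at $2$ & $3+1$ & $1.975+2.15$\\ \hline
\end{tabular}
\end{center}
The reserves come from $D\sm3$, $D\sm2$ and $D\sm1$, in this order. In the last row the edge with ends $1,3$ pays nothing for $p$ or $p_2$, because those polygons have two short corners. If there is only one leg at $3$, the bound for $\Pi$ rises by $1$. So does the bound for $R$, since $3$ is then a leaf of $D\sm2$.

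Finally, let $D$ contain a cycle. It passes through $X$ and the leg at $1$, which has at most two nodes. For $j$ in this leg and any edge $E$ of $D$, the polygon $E\sm j$ has two short corners, so nothing is paid. There is at most one other leg. It is attached at $3$ and is unbranched, so $\Pi\le2+1$. The node $2$ is a leaf of $D\sm1$ and of $D\sm3$, and $1$ is a leaf of $D\sm2$. Hence $R\ge3$.

\subsection{Cores with four nodes}
For each $x\in X$, three edges qualify in (P1) or (P2).

If $X$ is $A_4$ or a Lann\'er tree, at most two bonds leave $X$ and the legs are single nodes. So $\Pi+\Delta\le3+1$. In the four vertices of $D$, the nodes of $X$ have degree at most $1$ in at least six instances if $X$ is a path, and in at least five if $X=[5,3^{1,1}]$. Hence $R\ge5$.

If $X$ is a $4$-cycle, then $\Pi\le3$. Each node of a heavy bond is a leaf in two vertices of $D$, so $R\ge4$.

If $X=H_4$, the paths in (P1) reach at most five nodes, so $\Pi+\Delta\le7.5+1$. Deleting $4,3,2,1$ in turn gives
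\[
R\ge2.05+3.3+2.15+1=8.5 .
\]

\subsection{Cores with five nodes}
For each $x\in X$, six edges qualify in (P1). If only one bond leaves $X$, each edge pays for at most four nodes, because they lie in one class.

Let $X=[5,3,3,3]$. Counting the doubled payments, we have $\Pi\le12+0.5$ if there is one leg, and $\Pi\le9+1$ if there are two. So $\Pi+\Delta\le16.5$. Deleting $5,4,3,2,1$ in turn gives
\[
R\ge4.1+3.95+(3.3+1)+(2.15+1)+1=16.5 .
\]

Let $X=(3,3,3,3,4)$, so that $\Pi\le12$. Deleting the node opposite the heavy bond leaves a component $F_4$, which gives $4.1$. Deleting either of its two neighbours in $X$ gives at least $2.05$. Deleting either node of the heavy bond gives at least $2$. Hence $R\ge12.2$.

The other cores have no legs, so $\Pi=0$. Each contains an $H_4$, so $R\ge4.1>\Delta$. This completes the proof of Proposition \ref{prop:res}. \qed

\section{Proof of the main results}\label{sec:proof}

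\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be the sum of the weights of all polygons. Every triangle belongs to exactly one block. So Propositions \ref{prop:quad} and \ref{prop:res} and the bound \eqref{eq:budget} give
\[
2p_3+p_4\le w+\sum_D\bigl(\Delta(D)+\Pi(D)\bigr)\le w+\sum_DR(D)\le2.15\,nf .
\]
We compare this with Proposition \ref{prop:nik}. For $n=23$ we have
\[
\tfrac18(n-1)(n-5)=49.5>49.45=2.15\,n .
\]
For $n\ge24$ we have $\frac18(n-1)(n-5)>\frac18n(n-6)\ge2.25\,n$. Hence $n\le22$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Finitely generated Coxeter groups are virtually torsion-free. A torsion-free word-hyperbolic group with boundary $S^{n-1}$ is a Poincar\'e duality group of dimension $n$ \cite{BM}, which gives (1). In (2) the group is a Coxeter group \cite[Chapter 10]{Dav}, and it is word-hyperbolic. In (3) it is word-hyperbolic by Benoist's theorem \cite{Ben}. In both cases a subgroup of finite index is the fundamental group of a closed aspherical $n$-manifold, so Theorem \ref{thm:main} applies.
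\end{proof}

\end{document}
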